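\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\rF}{\mathrm{F}}
\DeclareMathOperator{\TV}{TV}
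\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}

\title{The Optimal Error of Correlation Detection for\\ Any Number of Unlabeled Gaussian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether $m$ complete graphs on $n$ vertices with standard Gaussian edge weights are independent, or have pairwise edge correlation $\rho$ after hidden relabelings. For fixed $m$, Ameen and Hajek located the threshold at $\rho^2\sim 8\log n/(mn)$. We determine the total variation distance between the two hypotheses up to an additive $o(1)$, for arbitrary sequences $m(n)\ge2$ and $\rho(n)$. The known threshold remains valid precisely when $m=o(n/\log n)$, and there the transition has a Gaussian profile. For two graphs the critical window is centered at $n\rho^2=4\log n-4$ and has width of order $\sqrt{\log n/n}$. For $m\asymp n/\log n$ a phase of weak detection precedes the transition, and for larger $m$ the sum of all edge weights is an asymptotically optimal statistic. We also obtain the sharp threshold for almost exact recovery for every $m$. It separates from the strong detection threshold when $m\gg n/\log n$.
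\end{abstract}

\tableofcontents

\section{Introduction}

Networks that describe one underlying system are often collected without a common labeling of their vertices. Anonymized copies of a social network and brain graphs of different subjects are standard examples. In the second example the number of networks may well be comparable to their size. The first statistical question about such data is whether the networks are dependent.

In the Gaussian model of this question one observes $m$ complete graphs on $n$ vertices with standard Gaussian edge weights. Either the graphs are independent, or their vertices can be relabeled so that corresponding weights have pairwise correlation $\rho$. Extending the two-graph result of Wu, Xu, and Yu~\cite{WXY23}, Ameen and Hajek~\cite{AH} proved that, for fixed $m$ and $\eta>0$, the total variation distance between the planted law $\P$ and the null law $\Q$ satisfies
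\begin{equation}\label{eq:AH}
 \TV(\P,\Q)\to1\ \text{ if }\ \rho^2\ge\frac8m\frac{\log n}{n-1},
 \qquad
 \TV(\P,\Q)\to0\ \text{ if }\ \rho^2\le\frac{8(1-\eta)}m\frac{\log n}{n}.
\end{equation}
This leaves two questions. What is the optimal error between the two bounds? And what happens when $m$ grows with $n$?

A single formula answers both. Let $\lambda=(m-1)\rho$. Let $z$ be the number of standard deviations by which the expected log-likelihood ratio of the true alignment exceeds the logarithm of the number of alignments. We prove that, with no assumption on $m$ or $\rho$,
\[
 1-\TV(\P,\Q)=\E\min\Big\{1,\ \frac{\Phi(-z)}{\sqrt{1+\lambda}}\exp\Big(\frac{\lambda Z^2}{2(1+\lambda)}\Big)\Big\}+o(1),
\]
where $Z$ is standard Gaussian with distribution function $\Phi$.

\subsection{Related literature}

\paragraph{Correlation detection.}
The closest results are those of~\cite{WXY23,AH}, which determine the threshold up to a factor $1+o(1)$ for fixed $m$. Both use a truncated second moment, as we do. The determinant formula that we use for pairs of alignments appears in~\cite{AH}. A different converse reduces the problem to two graphs by revealing the alignment of all graphs but one~\cite{AH26}. It is not sharp for $m\ge3$, but we use this reduction for a local estimate.

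\paragraph{Graph alignment.}
The first-order recovery threshold is due to Ganassali~\cite{Gan22} and Wu, Xu, and Yu~\cite{WXY22} for $m=2$, and to Vassaux and Massouli\'e~\cite{VM} for fixed $m$. For fixed $m$ we follow~\cite{VM} in separating the products that an alignment destroys from those it creates. Counting alignments through the partitions they induce on the graphs also appears in work of Wang and Hu on Gaussian databases~\cite{WH}. Even and Ganassali~\cite{EG} allowed $m$ to grow. They showed that the threshold for almost exact recovery has order $\max\{\log n/n,\sqrt{\log n/(mn)}\}$, with unspecified constants, and thereby identified the scale $m\asymp n/\log n$.

\paragraph{Critical windows and planted matchings.}
At its critical temperature the partition function of the random energy model is asymptotic to half of its mean~\cite{BKL}. Narang, Perkins, and Wee~\cite{NPW} found such behavior, and a Gaussian total variation profile, for a planted star. The parameter $z$ is also analogous to the normal approximation in channel coding~\cite{PPV}. Near the truth, two-graph alignment resembles planted bipartite matching, whose threshold is governed by a Bhattacharyya coefficient~\cite{SSZ,DWXY}.

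\subsection{Contributions}

First, we give a test whose error is the expression above. It combines the generalized likelihood ratio with the sum of all edge weights. Second, we show that this test is asymptotically optimal by identifying the likelihood ratio under the null. To our knowledge the critical window is new even for $m=2$, and no sharp detection result was known for unbounded $m$. Third, we obtain the optimal probability of recovery inside the window, and the sharp constant in the almost exact recovery threshold of~\cite{EG}.

The main work is to show that the alignments correlated with the truth raise its log-likelihood by less than the width of the window. For $m=2$ the natural union bound diverges by a factor $e$ per misplaced vertex. We gain a factor close to $4$ by discarding $o(\sqrt n)$ exceptional vertices and pairs. For $m\asymp n/\log n$ the untruncated second moment can be infinite and $m\rho$ is no longer small, so we replace trace expansions by conditional Gaussian computations.

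\paragraph{Organization.}
Section~\ref{sec:problem} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:ach} analyzes the test, and Section~\ref{sec:conv} proves its optimality. Appendix~\ref{app:supp} contains three supporting proofs, and Appendix~\ref{app:rec} treats recovery.

\section{Problem Formulation}\label{sec:problem}

Let $m=m(n)\ge2$ and $\rho=\rho(n)\in(0,1)$ be arbitrary. Put $\En=\binom{[n]}2$ and $N=\binom n2$. The observation is $X=(X^1,\dots,X^m)$ with $X^k\in\R^{\En}$. A permutation $\tau\in\Sn$ acts on edges, and on $\R^{\En}$ by $(\Pi_\tau x)_e=x_{\tau(e)}$. An \emph{alignment} is a tuple $\sigma\in\Sn^m$, where $(\sigma_k)_k$ and $(\sigma_k\tau)_k$ are identified for every $\tau$. There are $(n!)^{m-1}$ alignments. We abbreviate $\Pi_k=\Pi_{\sigma_k}$.

Under the \emph{null law} $\Q$ the vector $X$ is standard Gaussian. Under $\P_\sigma$,
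\begin{equation}\label{eq:model}
 \Pi_kX^k=\sqrt\rho\,G+\sqrt{1-\rho}\,Z^k,\qquad k\in[m],
\end{equation}
with independent standard Gaussian vectors $G,Z^1,\dots,Z^m$. Thus the aligned weights of an edge have covariance $\Sigma=(1-\rho)I+\rho\one\one^\top$. Under the \emph{planted law} $\P$, a hidden alignment $\pi^*$ is drawn uniformly and $X\sim\P_{\pi^*}$. Write $L_\sigma=d\P_\sigma/d\Q$ and $L=\E_\sigma L_\sigma$, where $\E_\sigma$ always denotes the average over a uniform $\sigma$. We write $\E_{\Id}$ for expectation under $\P_{\Id}$.

\paragraph{Additional notation.}
The \emph{overlap} of two alignments is
\[
 q(\pi,\sigma)=\frac1{n\binom m2}\sum_{k<\ell}\big|\{v:\pi_\ell\pi_k^{-1}(v)=\sigma_\ell\sigma_k^{-1}(v)\}\big|,
 \qquad q(\sigma)=q(\Id,\sigma).
\]
Let $d_{k\ell}$ be the number of fixed points of $\sigma_\ell\sigma_k^{-1}$, and let $|\tau|$ be the number of vertices moved by $\tau$. At most $n^j$ permutations have $|\tau|=j$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_\rF$ and $\|\cdot\|_*$. Limits are taken as $n\to\infty$, and ``whp'' means with probability $1-o(1)$.

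\paragraph{Detection.}
The \emph{total error} of a test is the sum of its type-I and type-II error probabilities. Its minimum over all tests is $1-\TV(\P,\Q)=\E_\Q\min\{1,L\}$. \emph{Strong detection} means total error $o(1)$, and \emph{weak detection} means total error $1-\Omega(1)$.

\section{Main Results}\label{sec:results}

Let $\lambda=(m-1)\rho$, $\varphi(x)=x-\log(1+x)$, and
\[
 \psi(x)=-\tfrac12\log\big(1+(x-1)\rho\big)-\tfrac{x-1}2\log(1-\rho),\qquad 0\le x\le m.
\]
Define
\[
 D=N\psi(m),\qquad V=N\binom m2\rho^2,\qquad H=(m-1)\log n!,\qquad z=\frac{D-H}{\sqrt V}.
\]
Here $D$ and $V$ are the mean and variance of $\log L_\sigma$ under $\P_\sigma$, and $e^H$ is the number of alignments. The statistic $S=(mN)^{-1/2}\sum_{k,e}X^k_e$ has law $\cN(0,1)$ under $\Q$ and $\cN(0,1+\lambda)$ under $\P$. Its likelihood ratio is $\Lambda(S)$, where
\[
 \Lambda(x)=\frac1{\sqrt{1+\lambda}}\exp\Big(\frac{\lambda x^2}{2(1+\lambda)}\Big).
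\]
Finally, set $\err(z,\lambda)=\E_\Q\min\{1,\Phi(-z)\Lambda(S)\}$.

\begin{theorem}[Achievability]\label{thm:ach}
For all sequences $m$ and $\rho$, the test that rejects the null when
\[
 \max_\sigma L_\sigma\ge ne^H\qquad\text{or}\qquad \Phi(-z)\Lambda(S)>1
\]
has total error at most $\err(z,\lambda)+o(1)$.
\end{theorem}

No test does better.

\begin{theorem}[Converse]\label{thm:conv}
For all sequences $m$ and $\rho$, we have $L-\Phi(-z)\Lambda(S)\to0$ in $\Q$-probability. Consequently
\[
 \TV(\P,\Q)=1-\err(z,\lambda)+o(1).
\]
\end{theorem}

In particular, strong detection is possible if and only if $\max\{z,\lambda\}\to\infty$. Likewise $\TV(\P,\Q)\to0$ if and only if $z\to-\infty$ and $\lambda\to0$.

As a function of $\rho$, the quantity $D$ is convex and increases from $0$ to $\infty$. Let $\rho_c$ be the solution of $D=H$. There are three regimes, verified after Lemma~\ref{lem:par}.
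\begin{enumerate}[label=(\roman*)]
\item If $m=o(n/\log n)$, then $\TV(\P,\Q)=\Phi(z)+o(1)$ and $\rho_c^2\sim\frac8m\frac{\log n}n$. This contains~\eqref{eq:AH}. For $m=2$ and fixed $x\in\R$ it gives
\[
 n\rho^2=4\log n-4+x\sqrt{\frac{32\log n}{n}}\quad\Longrightarrow\quad\TV(\P,\Q)\to\Phi(x).
\]
\item If $m\sim cn/\log n$, then $\varphi(m\rho_c)\to4c$. Suppose $m\rho\to\lambda_0$. Then $\TV(\P,\Q)$ tends to $1$ if $\varphi(\lambda_0)>4c$, and to $\TV(\cN(0,1+\lambda_0),\cN(0,1))$ if $\varphi(\lambda_0)<4c$.
\item If $m\gg n/\log n$, then $\rho_c\sim4\log n/n$, and $\TV(\P,\Q)=\TV(\cN(0,1+\lambda),\cN(0,1))+o(1)$ for every $\rho$.
\end{enumerate}

The same estimates apply to the estimation of $\pi^*$.

\begin{theorem}[Recovery]\label{thm:rec}
Fix $q_0\in(0,1)$ and let $p^*$ be the maximum of $\P(q(\hat\pi,\pi^*)\ge q_0)$ over all estimators $\hat\pi$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
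\item If $m=O(n/\log n)$, then $p^*=\Phi(z)+o(1)$.
\item For every sequence $m$ and fixed $\eps\in(0,1)$, we have $p^*\to1$ if $\rho\ge(1+\eps)\rho_c$, and $p^*\to0$ if $\rho\le(1-\eps)\rho_c$.
\end{enumerate}
\end{theorem}

Thus the absence of a detection--recovery gap, noted in~\cite{AH} for fixed $m$, persists inside the critical window for all $m=o(n/\log n)$. In contrast, when $1/m\ll\rho\le(4-\eps)\log n/n$, strong detection is possible but no estimator attains positive overlap. We make no claim about exact recovery.

\section{Achievability of detection}\label{sec:ach}

We begin with two lemmas that are used throughout the paper. The first collects the standard bounds for Gaussian quadratic forms; see~\cite{LM} and~\cite[Appendix~A]{AH}.

\begin{lemma}\label{lem:quad}
Let $Y$ be a centered Gaussian vector whose covariance has operator norm at most $\kappa$. Let $B$ be symmetric and $\zeta=Y^\top BY-\E[Y^\top BY]$. Then
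\[
 \log\E e^{\zeta}\le\frac{\kappa^2\|B\|_\rF^2}{1-2\kappa\|B\|}\quad\text{if }2\kappa\|B\|<1,
 \qquad
 \Pr\big(|\zeta|>2\kappa(\|B\|_\rF\sqrt h+\|B\|h)\big)\le2e^{-h}\quad\text{for }h>0.
\]
\end{lemma}

Write $\nu=m\rho^2$, so that $V\asymp Nm\nu\asymp N\lambda^2$.

\begin{lemma}\label{lem:par}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $\frac V{2(1+\lambda)^2}\le D\le\frac V{2(1-\rho)^2}$ and $D\ge\frac N2\varphi(\lambda)$.
\item Suppose $z$ is bounded above. Then $m=O(n/\log n)$ implies $\lambda=O(1)$, and $m=o(n/\log n)$ implies $\lambda=o(1)$. Also, $\lambda=O(1)$ implies $\nu=O(\log n/n)$.
\item If $\lambda=O(1)$ and $|z|=O(1)$, then $D\sim H\asymp V$, $\nu\asymp\log n/n$ and $m=O(n/\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi(0)=\psi(1)=0$ and $\psi''(x)=\rho^2/(2(1+(x-1)\rho)^2)$. Hence $\psi(m)=\binom m2\psi''(x)$ for some $x\in(0,m)$. Together with $-\log(1-\rho)\ge\rho$ this gives (a). For (b), insert the two lower bounds of (a) into $D\le H+O(\sqrt V)$. This gives $\varphi(\lambda)=O(m\log n/n+\lambda/n)$, and $V=O(H)$ when $\lambda=O(1)$. In (c) it follows that $D\sim H$ and $\rho\to0$. So $V\asymp H$ by (a), and $m\asymp\lambda^2/\nu=O(n/\log n)$.
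\end{proof}

Statement (i) follows from Theorem~\ref{thm:conv} and part (b), since $D\sim V/2$ when $\lambda\to0$. Its two-graph case uses $D=N\rho^2/2+O(N\rho^4)$ and Stirling's formula. Statements (ii) and (iii) follow from $2\psi(m)=\varphi(\lambda)+O(\lambda\rho)$ for $\rho\le1/2$, and $2H/N\sim4m\log n/n$.

We now prove Theorem~\ref{thm:ach}. Inverting $\Sigma$ gives
\begin{equation}\label{eq:LR}
 \log L_\sigma=D+\beta T_\sigma-\frac{\beta\lambda}2\|X\|^2,\qquad
 T_\sigma=\sum_{k<\ell}\langle\Pi_kX^k,\Pi_\ell X^\ell\rangle,\qquad
 \beta=\frac\rho{(1-\rho)(1+\lambda)}.
\end{equation}
Expand the aligned graphs in an orthonormal basis of $\R^{\En}$ whose first vector is constant, and diagonalize $\Sigma$. Under $\P_\sigma$ this yields independent standard Gaussians $g_{ik}$ with
\begin{equation}\label{eq:diag}
 \log L_\sigma=D+\frac12\sum_{i=1}^N\Big(\lambda g_{i1}^2-\rho\sum_{k=2}^mg_{ik}^2\Big),\qquad S=\sqrt{1+\lambda}\,g_{11}.
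\end{equation}
The random part has mean zero and variance $V$, and its coefficients are $O(\sqrt{V/N})$. So $(\log L_\sigma-D)/\sqrt V$ converges to $\cN(0,1)$, together with its moment generating function. The term $i=1$ is negligible, and the other terms are independent of $S$. Write $p=\Phi(-z)$.

\paragraph{Type-II error.}
By these remarks the type-II error is at most
\[
 \P\big(L_{\pi^*}<ne^H,\ p\Lambda(S)\le1\big)=\Phi\Big(-z+\frac{\log n}{\sqrt V}\Big)\,\P\big(p\Lambda(S)\le1\big)+o(1).
\]
The first factor is $p+o(1)$. This is clear if $V\ge n$. If $V<n$, then $\rho\to0$ and $D<n$, so $z\to-\infty$. Hence the type-II error is at most $\E_\Q[p\Lambda(S)\ind{p\Lambda(S)\le1}]+o(1)$.

\paragraph{Type-I error.}
Each $L_\sigma$ has mean one under $\Q$. By Markov's inequality and a union bound, the type-I error is at most $1/n+\Q(p\Lambda(S)>1)$. The two errors add up to at most $\err(z,\lambda)+o(1)$. \qed

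\section{Impossibility of detection}\label{sec:conv}

Section~\ref{sec:LR} factors the contribution of $S$ out of the likelihood ratio. Section~\ref{sec:far} bounds the second moment over pairs of alignments with small overlap. Pairs with large overlap are removed by a truncation, which Sections~\ref{sec:fixed} and~\ref{sec:growing} justify. Section~\ref{sec:finish} assembles the proof.

\subsection{The likelihood ratio}\label{sec:LR}

Split each $X^k$ into its constant part and its projection on $\one^\perp\subset\R^{\En}$. The two families of parts are independent under $\Q$ and under each $\P_\sigma$, and permutations do not affect the first. Hence
\[
 L_\sigma=\overline L\,L^\circ_\sigma,\qquad L=\overline L\,L^\circ,\qquad L^\circ=\E_\sigma L_\sigma^\circ,
\]
where $\overline L$ is the likelihood ratio of one sample from $\cN(0,\Sigma)$. The ratio $\overline L/\Lambda(S)$ is the likelihood ratio of $\cN(0,(1-\rho)I_{m-1})$, whose second moment under $\Q$ is $(1-\rho^2)^{-(m-1)/2}$. Therefore
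\begin{equation}\label{eq:mean}
 \overline L/\Lambda(S)\to1\quad\text{in $\Q$-probability whenever }\nu\to0.
\end{equation}

It remains to study $L^\circ$. We shall see that two regimes suffice, a critical one and a subcritical one:
\[
 \text{(C)}\quad\lambda=O(1),\ \ z\to z_0\in\R;\qquad\qquad
 \text{(S)}\quad\lambda=O(1),\ \ m\gg n/\log n.
\]
In (C), Lemma~\ref{lem:par}(c) applies. In (S), $\nu=o(\log n/n)$. In both, $N\nu^2=O(\log^2n)$. In (C) we set
\[
 \xi_\sigma=(\log L^\circ_\sigma-D)/\sqrt V .
\]
By~\eqref{eq:diag}, under $\P_\sigma$ the moment generating function of $\xi_\sigma$ converges to that of $\cN(0,1)$.

We also use the Mehler kernel $\phi_r(x,y)$, the likelihood ratio of a standard Gaussian pair with correlation $r$ against an independent pair. For $Z\sim\cN(0,1)$ it satisfies
\begin{equation}\label{eq:mehler}
 \E\big[\phi_{\sqrt\rho}(x,Z)\phi_{\sqrt\rho}(y,Z)\big]=\phi_\rho(x,y)\le\frac{e^{\rho xy/(1-\rho^2)}}{\sqrt{1-\rho^2}},
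 \qquad
 L_\sigma=\E_{G'}\prod_{k,e}\phi_{\sqrt\rho}\big(G'_e,X^k_{\sigma_k(e)}\big),
\end{equation}
where $G'$ is a standard Gaussian vector.

\subsection{Small overlaps}\label{sec:far}

In this subsection $G$ denotes the projection on $\one^\perp$ of the vector in~\eqref{eq:model}, and all matrices are restricted to $\one^\perp$.

\begin{proposition}\label{prop:far}
In either regime there exist $\delta>0$, with $\delta=1$ in \textup{(S)}, and a permutation-invariant set $\cG\subset\one^\perp$ of Gaussian measure $1-o(1)$, such that
\[
 \E_\sigma\Big[\ind{q(\sigma)\le\delta}\,\E_{\Id}\big[\ind{G\in\cG}L_\sigma^\circ\big]\Big]\le1+o(1).
\]
In \textup{(C)}, inserting $\ind{\xi_{\Id}\le y,\,\xi_\sigma\le y}$ in the inner expectation, for fixed $y$, improves the bound to $\Phi(y)^2+o(1)$.
\end{proposition}

Let $A=\sum_{k\ne\ell}\Pi_k^\top\Pi_\ell$. Call $\sigma$ \emph{typical} if each of
\[
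 \rho^2\|A\|,\qquad\rho^2|\Tr A|,\qquad\rho^4\big|\Tr A^2-m(m-1)(N-1)\big|
\]
is at most $n^{-1/4}$. The next two lemmas are proved in Appendix~\ref{app:supp}.

\begin{lemma}\label{lem:typ}
A uniform $\sigma$ is typical with probability $1-O(e^{-\log^3n})$.
\end{lemma}

\begin{lemma}\label{lem:crude}
Let $F(G,\sigma)=\E_{\Id}[L^\circ_\sigma\mid G]$. There are $\delta$ and $\cG$ as in Proposition~\ref{prop:far} such that, uniformly in $G\in\cG$, we have $\E_\sigma[\ind{q(\sigma)\le\delta}F(G,\sigma)^2]\le e^{O(\log^2n)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
By Cauchy--Schwarz and the two lemmas, atypical $\sigma$ contribute $o(1)$. For typical $\sigma$ we drop the condition on $G$. We show that, uniformly over typical $\sigma$ and for fixed $h_1,h_2\in\R$,
\begin{equation}\label{eq:laplace}
 \E_\Q\big[L^\circ_{\Id}L^\circ_\sigma\,e^{h_1\xi_{\Id}+h_2\xi_\sigma}\big]\to e^{(h_1^2+h_2^2)/2}.
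\end{equation}
In (S) we take only $h_1=h_2=0$. The continuity theorem for moment generating functions then gives the proposition.

Put $a_i=h_i/\sqrt V=O(n^{-1/2})$. After normalization, $L^\circ_{\Id}e^{h_1\xi_{\Id}}$ and $L^\circ_\sigma e^{h_2\xi_\sigma}$ are the likelihood ratios of $\cN(0,I+K_1)$ and $\cN(0,I+K_2)$, where
\[
 K_i=\lambda_iP_i-\rho_i(I-P_i),\qquad\lambda_i=\frac{(1+a_i)\lambda}{1-a_i\lambda},\qquad\rho_i=\frac{(1+a_i)\rho}{1+a_i\rho}.
\]
Here $P_1$ and $P_2$ are the projections on $\{(g)_k:g\in\one^\perp\}$ and $\{(\Pi_k^\top g)_k:g\in\one^\perp\}$. The normalizing constants tend to $e^{h_i^2/2}$.

The squared cosines of the principal angles between these two subspaces are the eigenvalues of $(mI+A)/m^2$. So the largest cosine $c$ satisfies $\lambda_ic=o(1)$. Since $(I+K_i)^{-1}\succeq I-\frac{\lambda_i}{1+\lambda_i}P_i$ and $\|P_1+P_2\|=1+c$, the matrix $(I+K_1)^{-1}+(I+K_2)^{-1}-I$ is positive definite. Gaussian integration shows that the product of the two likelihood ratios has $\Q$-mean $\det(I-K_1K_2)^{-1/2}$.

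Write $\lambda_i+\rho_i=m(\rho_i+\epsilon_i)$, so that $\epsilon_i=O(|a_i|\nu)$. The two projections decompose into $N-1$ blocks of dimension two, one for each principal angle, and they vanish on the remaining $(m-2)(N-1)$ dimensions. On the block of an eigenvalue $\alpha$ of $A$, the determinant $1-\Tr(K_1K_2)+\det(K_1K_2)$ equals $w(1-t\alpha)$, where
\[
 w=1+(m-2)\rho_1\rho_2-m\epsilon_1\epsilon_2+\lambda_1\lambda_2\rho_1\rho_2,\qquad
 t=\frac{(\rho_1+\epsilon_1)(\rho_2+\epsilon_2)}w=\rho^2\big(1+O(n^{-1/2})\big).
\]
Hence
\[
 \log\det(I-K_1K_2)=(N-1)\big[(m-2)\log(1-\rho_1\rho_2)+\log w\big]+\log\det(I-tA).
\]
Expanding the logarithms, the bracket is $\binom m2\rho^4+O(\nu^2n^{-1/2}+\nu/N)$. By typicality,
\[
 \log\det(I-tA)=-t\Tr A-\tfrac12t^2\Tr A^2\,\big(1+O(n^{-1/4})\big)=-(N-1)\binom m2\rho^4+o(1).
\]
So the determinant tends to one, and~\eqref{eq:laplace} follows.
\end{proof}

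\subsection{Large overlaps: a fixed number of graphs}\label{sec:fixed}

In this subsection and the next we work in regime (C) under $\P_{\Id}$. Let
\[
 R_\sigma=\log\frac{L_\sigma}{L_{\Id}}=\log\frac{L^\circ_\sigma}{L^\circ_{\Id}}=\beta(T_\sigma-T_{\Id}).
\]
Let $J(\sigma)$ be the minimum of $\sum_k|\sigma_k|$ over the tuples representing $\sigma$, and let $J_0=\sqrt{mn}/\log n$.

\begin{proposition}\label{prop:near}
In regime \textup{(C)}, for every fixed $\delta\in(0,1)$,
\[
 \sum_{\sigma:\,q(\sigma)>\delta,\ J(\sigma)>J_0}e^{R_\sigma}\to0
 \qquad\text{and}\qquad
 \frac1{\sqrt V}\log\sum_{\sigma:\,q(\sigma)>\delta}e^{R_\sigma}\to0
\]
in probability.
\end{proposition}

The second claim follows from the first. Indeed, $m<n$, so at most $\binom{J+m}Jn^J\le n^{2J}$ tuples have $\sum_k|\sigma_k|=J$. As $\E_{\Id}e^{R_\sigma}=1$, the alignments with $J\le J_0$ contribute $e^{O(\sqrt{mn})}$ whp, whereas $V\asymp mn\log n$.

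For the first claim we pass to a subsequence on which $m$ is constant or tends to infinity. We repeatedly use $(\sum_ix_i)^u\le\sum_ix_i^u$ for $x_i\ge0$ and $0<u\le1$. In the rest of this subsection $m$ is fixed.

\paragraph{Patterns.}
For each vertex $v$, partition $[m]$ according to the value of $\sigma_k^{-1}(v)$, and let $b_v$ be the number of blocks. The family $\omega$ of these partitions is the \emph{pattern} of $\sigma$. Call $v$ \emph{split} if $b_v\ge2$. Let $j$ be the number of split vertices and $r=\sum_v(b_v-1)$. Then $j\le J\le(m-1)j$. There are at most $(Cn/j)^j$ patterns with $j$ split vertices. Each pattern contains at most $j^r$ alignments: take $\sigma_1=\Id$, and for each block not containing $1$ choose the common value $\sigma_k^{-1}(v)$ among the split vertices.

A partition with $b$ blocks separates at least $\binom m2-\binom{m-b+1}2=(b-1)(m-b/2)$ pairs. Therefore
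\begin{equation}\label{eq:sep}
 \frac2m\sum_{k<\ell}(n-d_{k\ell})\ge r+\sum_v(b_v-1)\Big(1-\frac{b_v}m\Big).
\end{equation}

The set $O_{k\ell}$ of fixed points of $\sigma_\ell\sigma_k^{-1}$ depends only on $\omega$. We have $R_\sigma=\beta(T^+_\sigma-T^-_\omega)$, where
\[
 T^-_\omega=\sum_{k<\ell}\ \sum_{e\not\subset O_{k\ell}}X^k_eX^\ell_e,\qquad
 T^+_\sigma=\sum_{k<\ell}\ \sum_{e\not\subset O_{k\ell}}X^k_eX^\ell_{\sigma_\ell\sigma_k^{-1}(e)}.
\]
Each is a sum of $a=\frac12\sum_{k<\ell}(n-d_{k\ell})(n-1+d_{k\ell})=O(jn)$ distinct monomials. The two matrices have nonnegative entries, squared Frobenius norm $a/2$, and operator norm $O(1)$. Also $\E_{\Id}T^-_\omega=\rho a$ and $\E_{\Id}T^+_\sigma=O(\rho j)$, since only transpositions contribute to the latter.

Suppose $\rho^2\asymp\log n/n$. Then $\beta=\rho(1+O(\rho))$, the covariance of $X$ has norm $1+O(\rho)$, and $\rho^3a=o(j)$. Lemma~\ref{lem:quad} gives
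\begin{equation}\label{eq:mgf}
 \log\E_{\Id}e^{\beta T^+_\sigma}\le\tfrac12\rho^2a+o(j),\qquad
 \log\E_{\Id}e^{R_\sigma/2}\le-\tfrac14\rho^2a+o(j).
\end{equation}
The next lemma does not require criticality.

\begin{lemma}\label{lem:dense}
Let $m$ be fixed and $\rho^2\asymp\log n/n$. There is a constant $C$ such that the following holds for each fixed $\gamma\in(0,1/2)$ and large $n$. With probability at least $1-e^{-\sqrt n}$, every pattern with $j\ge n^{1-\gamma}$ satisfies
\[
 \log\sum_{\sigma\in\omega}e^{R_\sigma}\le r\log n-\tfrac12\rho^2a+C\sqrt\gamma\,j\log n .
\]
\end{lemma}

\begin{proof}
Let $h=2\gamma j\log n$. Outside an event of probability $3e^{-h}$, Lemma~\ref{lem:quad} gives $\beta T^-_\omega\ge\rho^2a-O(\sqrt\gamma j\log n)$, and Markov's inequality gives $\sum_{\sigma\in\omega}e^{\beta T_\sigma^+}\le n^re^{\rho^2a/2+o(j)+h}$. Take a union bound over $j$ and over the at most $(Cn^\gamma)^j$ patterns.
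\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near} for fixed $m$]
Here $\rho^2\sim8\log n/(mn)$. By~\eqref{eq:sep},
\[
 \frac{\rho^2a}{2\log n}\ge r+\sum_v(b_v-1)\Big(1-\frac{b_v}m\Big)+\frac2{mn}\sum_{k<\ell}d_{k\ell}(n-d_{k\ell})-o(j).
\]
A split vertex with $b_v<m$ contributes at least $1/m$ to the first sum. If $q(\sigma)>\delta$, then $d_{k\ell}>\delta n$ for some pair, and each vertex with $b_v=m$ is counted in $n-d_{k\ell}$. So the right side is at least $r+(\delta/m-o(1))j$. Fix $\gamma$ small enough. By Lemma~\ref{lem:dense}, whp the alignments with $q>\delta$ and $j\ge n^{1-\gamma}$ contribute at most $\sum_{j\ge n^{1-\gamma}}n^{-\delta j/(2m)}=o(1)$.

Now let $j<n^{1-\gamma}$, so that $a\ge(n-j)\sum_{k<\ell}(n-d_{k\ell})$. By~\eqref{eq:sep}, \eqref{eq:mgf} and the pattern counts, the sum of $\E_{\Id}e^{R_\sigma/2}$ over the alignments with $j$ split vertices is at most
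\[
 \max_\omega\ C^jn^jj^{\,r-j}e^{-\rho^2a/4+o(j)}
 \le\max_\omega\ n^{-\gamma(r-j)-\sum_v(b_v-1)(1-b_v/m)+o(j)}.
\]
If $m\ge3$, a split vertex contributes at most $-\gamma$ to the exponent when $b_v\ge3$, and at most $-1/3$ when $b_v=2$. Summing over $j$ completes the proof for $m\ge3$. For $m=2$ the exponent has no margin, and the proof is completed by the next lemma.
\end{proof}

\begin{lemma}\label{lem:two}
In regime \textup{(C)} with $m=2$, for fixed $\gamma\in(0,1/2)$, the sum of $e^{R_\sigma}$ over $J_0<J(\sigma)<n^{1-\gamma}$ tends to zero in probability.
\end{lemma}

The proof is in Appendix~\ref{app:two}.

\subsection{Large overlaps: a growing number of graphs}\label{sec:growing}

Assume (C) and $m\to\infty$. Put $s=m\rho/(1-\rho)$ and $\theta=s/(1+s)$. Then $s=O(1)$ and $s^2N\asymp H$. We have $2\psi(m)=m\log(1+s/m)-\log(1+s)\sim\varphi(s)$ and $\log(1+s)\ge2s/(2+s)$. Therefore
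\begin{equation}\label{eq:crit}
 n\varphi(s)\sim4m\log n,\qquad\varphi(s)\le\frac{s^2}{2+s}=\frac{s\theta}{2-\theta}.
\end{equation}

We represent each alignment by a \emph{minimal} tuple, meaning that $\sum_k|\sigma_k|=J(\sigma)$. Define the doubly stochastic matrices
\[
 p_{iv}=\frac1m|\{k:\sigma_k(i)=v\}|,\qquad\bPi=\frac1m\sum_k\Pi_k .
\]
Minimality says that $\Tr p\ge\sum_ip_{i\tau(i)}$ for all $\tau$. Averaging over $\tau=\sigma_1,\dots,\sigma_m$ gives
\begin{equation}\label{eq:minimal}
 n-\|p\|_\rF^2\ge n-\Tr p=J/m.
\end{equation}
Let $\Delta(\sigma)=\frac mn(N-\|\bPi\|_*)$. The quantities $N-\|\bPi\|_\rF^2$ and $n-\|p\|_\rF^2$ are the average numbers of edges and of vertices moved by $\sigma_k^{-1}\sigma_\ell$ over $k,\ell\in[m]$. A permutation $\tau$ moves at least $|\tau|(n-2)/2$ edges. Hence
\begin{equation}\label{eq:Delta}
 \Delta(\sigma)\ge\frac m{2n}\big(N-\|\bPi\|_\rF^2\big)\ge\frac{n-2}{4n}\,J.
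\end{equation}

\begin{lemma}\label{lem:bhat}
There are a constant $c_0>0$ and an event $\cU$ of probability $1-o(1)$ such that, uniformly in $\sigma$,
\[
 \E_{\Id}\big[\one_\cU\,e^{R_\sigma/2}\big]\le n^{-(1+c_0)\Delta(\sigma)+o(J(\sigma))}.
\]
\end{lemma}

\begin{proof}
Let $U_\sigma=(m(1-\rho))^{-1/2}\sum_k\Pi_kX^k$ and $U=U_{\Id}\sim\cN(0,(1+s)I)$. Then $R_\sigma=\frac\theta2(\|U_\sigma\|^2-\|U\|^2)$. Given $U$, the vector $U_\sigma$ has law $\cN(\bPi U,I-\bPi\,\bPi^\top)$. With $W=I-\bPi^\top\bPi$, Gaussian integration gives
\[
 \log\E_{\Id}[e^{R_\sigma/2}\mid U]=-\frac12\Tr\log\Big(I-\frac\theta2W\Big)-\frac\theta4U^\top f(W)U,\qquad f(x)=\frac{(2-\theta)x}{2-\theta x}.
\]
Let $\cU$ be the event that, for every $\tau\in\Sn$,
\[
 \big|U^\top(I-\Pi_\tau)U-(1+s)\Tr(I-\Pi_\tau)\big|\le C|\tau|\sqrt{n\log n}.
\]
It holds whp by Lemma~\ref{lem:quad} with $h=2|\tau|\log n$, because $\|I-\Pi_\tau\|_\rF^2\le2n|\tau|$.

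The number $\kappa=s/(2+s)$ is bounded away from one, and
\[
 f(1-y)=\frac{1-y}{1+\kappa y}=(1+\kappa)\sum_{i\ge1}(-\kappa)^{i-1}(1-y^i).
\]
The matrix $(\bPi^\top\bPi)^i$ is an average of matrices $\Pi_\tau$ in which the mean of $|\tau|$ is at most $2iJ/m$. On $\cU$, replacing $\theta U^\top f(W)U$ by $s\Tr f(W)$ therefore costs
$O(\theta(J/m)\sqrt{n\log n})=O(m^{-1/2}J\log n)$. Thus on $\cU$,
\[
 \log\E_{\Id}[e^{R_\sigma/2}\mid U]=-\Tr g(W)+o(J\log n),\qquad g(x)=\frac12\log\Big(1-\frac{\theta x}2\Big)+\frac s4f(x).
\]

From $\log(1-y)\ge-\frac y{1-y}+\frac{y^2}2$ and $s-\theta=s\theta$ we get $g(x)\ge\frac{s\theta x}{4(2-\theta x)}+\frac{\theta^2x^2}{16}$. Let $x=1-c^2$, where $c\in[0,1]$ is a singular value of $\bPi$. We use~\eqref{eq:crit}, the bound $\theta^2\ge2\varphi(s)/(1+s)^2$, and $\frac{1+c}{1+\kappa c^2}\ge1+\frac c{2+s}$. They give
\[
 g(1-c^2)\ge\frac{\varphi(s)}4(1-c)\Big[\frac{1+c}{1+\kappa c^2}+\frac{1-c}{2(1+s)^2}\Big]
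 \ge\frac{\varphi(s)}4(1-c)\Big[1+\frac1{2(1+s)^2}\Big].
\]
Sum over the singular values and use $\varphi(s)/4\sim m\log n/n$.
\end{proof}

The next two lemmas together prove Proposition~\ref{prop:near} for $m\to\infty$.

\begin{lemma}\label{lem:close}
For a sufficiently small constant $\eta>0$, the sum of $e^{R_\sigma}$ over $J_0<J(\sigma)\le\eta^2mn$ tends to zero in probability.
\end{lemma}

\begin{proof}
Call graph $k$ \emph{bad} if $|\sigma_k|>\eta n$. The constants in $O(\cdot)$ below do not depend on $\eta$. Since $m/J_0=O(\sqrt{\log n})$, we have $\binom{J+m}J=n^{o(J+J_0)}$ uniformly in $J$.

\emph{Step 1: minimal tuples without bad graphs.}
Let $\sigma$ be such a tuple, and let $p_i$ be row $i$ of $p$. Let $u_i$ be the fraction of the $\sigma_k$ that move $i$, and $u_{ii'}$ the fraction that move both $i$ and $i'$. Row $\{i,i'\}$ of $\bPi$ is the law of $\{\sigma_k(i),\sigma_k(i')\}$ for a uniform $k$. On the outcomes in which at least one of the two vertices is fixed, forgetting the order is injective. On these outcomes the law of the ordered pair is within $3(u_{ii'}+u_iu_{i'})$ of $p_i\otimes p_{i'}$ in $\ell^1$. The other outcomes have mass $u_{ii'}$. So the row has Euclidean norm at most $\|p_i\|\|p_{i'}\|+O(u_{ii'}+u_iu_{i'})$.

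The nuclear norm is at most the sum of the row norms. Also $1-\|p_i\|\le u_i$, and $\sum_{i<i'}(u_{ii'}+u_iu_{i'})\le\eta nJ/m$ because no graph is bad. Hence
\[
 \Delta(\sigma)\ge m\sum_i(1-\|p_i\|)-O(\eta J).
\]
Call an arc $i\to v$ with $v\ne i$ \emph{heavy} if $p_{iv}\ge\eta$, and \emph{light} otherwise. Let $x_i$ be the light mass in $p_i$, so that $J_1=m\sum_ix_i$ is the total number of uses of light arcs. Then
$\|p_i\|^2\le(1-x_i)^2+\eta x_i\le(1-(1-\sqrt\eta)x_i)^2$. Combining this with $1-\|p_i\|\ge(1-\|p_i\|^2)/2$ and~\eqref{eq:minimal},
\begin{equation}\label{eq:spread}
 \Delta(\sigma)\ge\max\{J_1,J/2\}-O(\sqrt\eta J).
\end{equation}

We count the tuples with given $J$ and $J_1$. There are at most $J/(\eta m)$ heavy arcs. These arcs and the graphs using them can be chosen in at most $(n^2+1)^{J/(\eta m)}2^{J/\eta}=n^{o(J)}$ ways. The numbers $l_k$ of light arcs of $\sigma_k$ can be chosen in $n^{o(J+J_0)}$ ways. The heavy arcs of $\sigma_k$ form disjoint cycles and, say, $t$ paths. Its light arcs match the ends of the paths and $l_k-t$ further vertices to the starts of the paths and the same further vertices. This leaves at most $\binom n{l_k-t}l_k!\le n^{l_k}$ choices. So there are at most $n^{J_1+o(J+J_0)}$ tuples.

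Let $Z(J)$ be the sum of $e^{R_\sigma}$ over the minimal tuples without bad graphs and with $J(\sigma)=J$. For small $\eta$, Lemma~\ref{lem:bhat} and~\eqref{eq:spread} give $\E_{\Id}[\one_\cU Z(J)^{1/2}]\le n^{-c_0J/4+o(J+J_0)}$. Hence whp
\begin{equation}\label{eq:Z}
 Z(J)\le n^{-c_0J/2+o(J+J_0)}\qquad\text{for all }J.
\end{equation}

\emph{Step 2: one bad graph.}
Let $R^k_\tau$ be the value of $R_\sigma$ when $\sigma_k=\tau$ and all other permutations are the identity. By~\eqref{eq:LR}, this is the corresponding two-graph quantity for $X^k$ and the standardized sum of the other graphs. Their correlation $\rho'$ satisfies, by~\eqref{eq:crit},
\[
 n\rho'^2=\frac{n(m-1)\rho^2}{1+(m-2)\rho}\sim\frac{ns\theta}m\ge\Big(1+\frac1{1+s}-o(1)\Big)4\log n .
\]
For two graphs $r=j=|\tau|$ and $a\ge j(n-1)/2$. Apply Lemma~\ref{lem:dense} with small $\gamma$ and take a union bound over $k$. This gives $c_1>0$, independent of $\eta$, such that whp
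\begin{equation}\label{eq:bad}
 \sum_{|\tau|=j}e^{R^k_\tau}\le n^{-c_1j}\qquad\text{for all $k$ and all }j>\eta n.
\end{equation}

\emph{Step 3: the interaction.}
Let $\sigma$ be minimal with $J\le\eta^2mn$, and let $\cK$ be its set of bad graphs, so $|\cK|\le\eta m$. Let $\sigma'$ be obtained by replacing $\sigma_k$ with $\Id$ for $k\in\cK$. By the triangle inequality for the Hamming distance, $\sigma'$ is again minimal. Expanding $T_\sigma$ gives
\[
 R_\sigma=R_{\sigma'}+\sum_{k\in\cK}R^k_{\sigma_k}
 +\beta\sum_{k<\ell:\ \{k,\ell\}\cap\cK\ne\emptyset}\big\langle(\Pi_k-I)X^k,(\Pi_\ell-I)X^\ell\big\rangle .
\]
The matrix $\Pi_\ell-I$ has norm at most $2$ and at most $n|\sigma_\ell|$ nonzero rows. So the last quadratic form has operator norm $O(\rho\sqrt{|\cK|m})=O(\sqrt\eta)$. Its mean and its squared Frobenius norm are both $O(\rho^2|\cK|nJ)=O(\eta J\log n)$. By Lemma~\ref{lem:quad} with $h=3J\log n$, whp it is $O(\sqrt\eta J\log n)$ for all these $\sigma$ simultaneously.

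Now sum over $\sigma'$ and $(\sigma_k)_{k\in\cK}$, using~\eqref{eq:Z} and~\eqref{eq:bad}. For $J>J_0$, the set $\cK$ and the sizes $(|\sigma_k|)_{k\in\cK}$ can be chosen in $n^{o(J)}$ ways. Hence whp
\[
 \sum_{J(\sigma)=J}e^{R_\sigma}\le n^{-(\min\{c_0/2,\,c_1\}-O(\sqrt\eta)-o(1))J}\qquad\text{for all }J_0<J\le\eta^2mn.
\]
For small $\eta$ the sum over $J$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:mid}
For fixed $\delta,\eta\in(0,1)$, the sum of $e^{R_\sigma}$ over $q(\sigma)>\delta$ and $J(\sigma)>\eta^2mn$ tends to zero in probability.
\end{lemma}

\begin{proof}
Let $\zeta=\max\{m^{-1/2},(\log n)^{-1/2}\}$. Call a pair $(i,v)$, possibly with $i=v$, \emph{popular} if $p_{iv}\ge\zeta$. Put
\[
 O_k=\{\sigma_k(i):(i,\sigma_k(i))\text{ is popular}\},\qquad\alpha=\frac1{mn}\sum_k|O_k|.
\]
There are at most $n/\zeta$ popular pairs. Choose them, then the graphs that use each of them, and then the remaining values of the $\sigma_k$. This shows that the number of tuples with a given $\alpha$ is at most
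\begin{equation}\label{eq:count}
 (n^2+1)^{n/\zeta}\,2^{mn/\zeta}\,n^{(1-\alpha)mn}=e^{(1-\alpha)H+o(H)}.
\end{equation}
There are only $mn+1$ possible values of $\alpha$.

By Lemma~\ref{lem:bhat} and~\eqref{eq:Delta}, each alignment in the sum has $\E_{\Id}[\one_\cU e^{R_\sigma/2}]\le e^{-\eta^2H/5}$. So those with $\alpha>1-\eta^2/10$ contribute $o(1)$ whp. Also $q(\sigma)\le\|p\|_\rF^2/n\le\alpha+\zeta$. It remains to treat $\delta/2\le\alpha\le1-\eta^2/10$.

\emph{Step 1: the popular coordinates.}
Let $\cA=\{(k,e):e\subset O_k\}$ and $m_e=|\{k:e\subset O_k\}|$. Let $L^\cA$ be the likelihood ratio of $X_\cA=(X^k_e)_{(k,e)\in\cA}$ under $\P_{\Id}$ against $\Q$. As in~\eqref{eq:diag}, $\log L^\cA-\sum_e\psi(m_e)$ is a centered quadratic form with variance at most $V$ and bounded operator norm. By Lemma~\ref{lem:quad} with $h=mn$, whp it is $o(H)$ for all $2^{mn}$ choices of $(O_k)_k$.

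The function $x\mapsto\psi(mx)/\psi(m)$ fixes $0$ and $1$, and its second derivative is bounded below by a positive constant. So it is at most $(1-c)x+cx^2$ on $[0,1]$, for a constant $c\in(0,1)$. The average of $m_e/m$ over the edges is at most $\alpha$. The average of $(m_e/m)^2$ is at most $(mn)^{-2}\sum_{k,\ell}|O_k\cap O_\ell|^2\le\alpha^2$. Since $D\sim H$, whp
\begin{equation}\label{eq:LA}
 \log L^\cA\le\big(\alpha-c\alpha(1-\alpha)+o(1)\big)H\qquad\text{for all }\sigma.
\end{equation}

\emph{Step 2: the other coordinates.}
Define $y\in\R^{\En}$ by
\[
 y_e=\frac\rho{1-\rho^2}\sum_kG_{\sigma_k(e)}\ind{\sigma_k(e)\not\subset O_k}.
\]
Up to the prefactor, $\|y\|^2$ is a sum of $m^2$ quadratic forms in $G$. Each has operator norm at most one and is determined by $(\sigma_k,\sigma_\ell,O_k,O_\ell)$, for which there are $e^{O(n\log n)}$ choices. Let $\cG'$ be the event that all such forms, and $\|G\|^2$, are within $Cn^{3/2}\sqrt{\log n}$ of their means. It holds whp by Lemma~\ref{lem:quad}.

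The sum of the $m^2$ means counts the triples $(k,\ell,e)$ with $\sigma_k(e)=\sigma_\ell(e)\not\subset O_k$. If $\sigma_k$ and $\sigma_\ell$ agree on both ends of $e$, they share a pair that is not popular, which leaves fewer than $\zeta m$ choices of $\ell$ given $k$ and $e$. Otherwise $\sigma_k^{-1}\sigma_\ell$ transposes the ends of $e$. So the sum is at most $m^2(\zeta N+n)$. On $\cG'$ we therefore have $\|y\|^2=o(s^2N)=o(H)$, uniformly in $\sigma$.

Write both $L_{\Id}$ and $L_\sigma$ as in~\eqref{eq:mehler}, with latent vectors $G$ and $G'$, and integrate out the coordinates outside $\cA$. This gives
\[
 \E_{\Id}\Big[\one_{\cG'}\frac{L_\sigma}{L^\cA}\Big]
 =\widetilde\E\Big[\one_{\cG'}\prod_{(k,e)\notin\cA}\phi_\rho\big(G_e,G'_{\sigma_k^{-1}(e)}\big)\Big]
 \le(1-\rho^2)^{-mN/2}\,\widetilde\E\big[\one_{\cG'}e^{\langle G',y\rangle}\big].
\]
Under $\widetilde\E$, the pair $(G',X_\cA)$ is generated from $\P_\sigma$, and then $G$ is drawn from its $\P_{\Id}$-posterior given $X_\cA$. Explicitly, the $G_e$ are conditionally independent with laws
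\[
 \cN\Big(\frac{\sqrt\rho\,\sum_{k:(k,e)\in\cA}X^k_e}{1+(m_e-1)\rho},\ \frac{1-\rho}{1+(m_e-1)\rho}\Big).
\]
So $(G',G)$ is centered Gaussian with $\Cov(G')=I$, $\Cov(G)\succeq I/(1+s)$, and $0\le\Cov(G',G)\le s\bPi$ entrywise. Given $G$, the vector $G'$ has covariance at most $I$ and a mean of norm at most $s(1+s)\|G\|$. On $\cG'$ this norm is $O(\sqrt H)$, and so
\[
 \log\widetilde\E[e^{\langle G',y\rangle}\mid G]\le O(\sqrt H)\|y\|+\|y\|^2/2=o(H).
\]
Finally $mN\rho^2=O(H/m)$. We conclude that $\E_{\Id}[\one_{\cG'}L_\sigma/L^\cA]\le e^{o(H)}$.

Combine this with~\eqref{eq:count}, Markov's inequality and~\eqref{eq:LA}. Whp, for every $\alpha$, the corresponding $L_\sigma$ sum to at most $\exp((1-c\alpha(1-\alpha)+o(1))H)$. In the remaining range $\alpha(1-\alpha)$ is bounded below, while $\log L_{\Id}=H+o(H)$ whp. The lemma follows.
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

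By passing to subsequences we may assume that $\lambda$, $z$ and $m\log n/n$ have limits, possibly infinite. Let $z_0=\lim z$. If $\lambda\to\infty$ or $z_0=+\infty$, then $\Phi(-z)\Lambda(S)\to0$ in $\Q$-probability. Theorem~\ref{thm:ach} then gives $\E_\Q\min\{1,L\}\to0$, and we are done. Otherwise $\nu\to0$ by Lemma~\ref{lem:par}(b). By~\eqref{eq:mean} it suffices to prove that
\begin{equation}\label{eq:goal}
 L^\circ\to\Phi(-z_0)\quad\text{in $\Q$-probability}.
\end{equation}

\paragraph{Regime (C).}
Fix $y<-z_0$, and take $\delta<1$ and $\cG$ from Proposition~\ref{prop:far}. Let $M_\pi=\E_\sigma[L^\circ_\sigma\ind{q(\pi,\sigma)>\delta}]$. With $G$ projected on $\one^\perp$, define the truncated likelihood ratios
\[
 L'_\pi=L^\circ_\pi\cdot\P_\pi(G\in\cG\mid X)\cdot\ind{\xi_\pi\le y}\,\ind{M_\pi\le1/n},\qquad L'=\E_\pi L'_\pi\le L^\circ .
\]
By Proposition~\ref{prop:near} and symmetry, under $\P_\pi$,
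\begin{equation}\label{eq:M}
 \frac{\log M_\pi}{\sqrt V}-(z_0+\xi_\pi)\to0\quad\text{in probability}.
\end{equation}
So $\xi_\pi\le y$ implies $M_\pi\le1/n$ outside an event of probability $o(1)$. Hence $\E_\Q L'\to\Phi(y)$.

In $\E_\Q[L'^2]=\E_{\pi,\sigma}\E_\Q[L'_\pi L'_\sigma]$, the pairs with $q(\pi,\sigma)>\delta$ contribute at most $\E_\pi\E_\Q[L'_\pi M_\pi]\le1/n$. The other pairs contribute at most $\Phi(y)^2+o(1)$ by Proposition~\ref{prop:far}. Thus $L'\to\Phi(y)$ in $L^2(\Q)$. Letting $y\uparrow-z_0$, we find that $(\Phi(-z_0)-L^\circ)_+\to0$ in $\Q$-probability.

In the other direction, $\Q(L^\circ>n)\le1/n$ and
\[
 \E_\Q\big[L^\circ\ind{L^\circ\le n}\big]=\P(L^\circ\le n)\le\P\big(L^\circ_{\pi^*}\le ne^H\big)\to\Phi(-z_0).
\]
The lower bound in probability and this matching upper bound on the mean imply~\eqref{eq:goal}.

\paragraph{The case $z_0=-\infty$.}
In regime (S), use the same $L'$ without the two indicators. Its mean is $1-o(1)$, and its second moment is at most $1+o(1)$ by Proposition~\ref{prop:far} with $\delta=1$. Since $L'\le L^\circ$ and $\E_\Q L^\circ=1$, we get~\eqref{eq:goal}.

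Otherwise $m=O(n/\log n)$. Fix $x>0$. By continuity, for large $n$ there is $\rho_1\in(\rho,\rho_c)$ at which $z=-x$. By Lemma~\ref{lem:par}(b), $\rho_1$ is in regime (C). As in~\cite{AH}, the channel
\begin{equation}\label{eq:channel}
 X\mapsto\sqrt{\rho/\rho_1}\,X+\sqrt{1-\rho/\rho_1}\,Z,\qquad Z\text{ standard Gaussian},
\end{equation}
preserves the null law and lowers the correlation from $\rho_1$ to $\rho$. The same holds on $\one^\perp$. By data processing, $\E_\Q\min\{1,L^\circ\}\ge\Phi(x)-o(1)$. Letting $x\to\infty$ gives~\eqref{eq:goal}. This proves Theorem~\ref{thm:conv}. \qed

\appendix

\section{Supplementary proofs for impossibility of detection}\label{app:supp}

We use two classical facts. First, the number $C_i$ of $i$-cycles of a uniform $\tau\in\Sn$ satisfies $\Pr(C_i\ge d)\le\E\binom{C_i}d\le1/d!$. The number of edges fixed by $\tau$ is $\binom{C_1}2+C_2$, and it has mean one.

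The second fact is Hoeffding's representation~\cite[Section~5]{Hoe}. Let $U$ be the average of $h(\sigma_{k_1},\dots,\sigma_{k_r})$ over all $r$-tuples of distinct indices, and let $1\le b\le m/r$ be an integer. Then $U$ is a convex combination of averages of $b$ independent copies of $h$. Jensen's inequality and the Marcinkiewicz--Zygmund inequality give
\begin{equation}\label{eq:hoe}
 \E e^{bU}\le(\E e^h)^b,\qquad\qquad\|U\|_{L^p}\le C\sqrt{p/b}\,\|h\|_{L^p}\quad\text{if }\E h=0,\ p\ge2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:typ}}

On $\one^\perp$ the $\Pi_k$ are independent, centered and orthogonal. The matrix Hoeffding inequality~\cite[Theorem~1.3]{Tropp}, applied to their symmetric dilations, gives $\Pr(\|\sum_k\Pi_k\|\ge x)\le2Ne^{-x^2/(8m)}$. We have $\|A\|\le\max\{m,\|\sum_k\Pi_k\|^2\}$. So the first condition fails with probability at most $2N\exp(-n^{-1/4}/(8\nu))$.

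Let $\chi(\tau)$ be the trace of $\Pi_\tau$ on $\one^\perp$, which is the number of fixed edges minus one. For uniform $\tau$ we have $\E\chi(\tau)=0$. The tail bounds for $C_1,C_2,C_4$ show that $\chi(\tau)$ and $\chi(\tau^2)$ have $L^p$ norms $O(p^2)$. By~\eqref{eq:hoe}, $\|\Tr A\|_{L^p}=O(m^{3/2}p^{5/2})$.

Next, $\Tr A^2$ is the sum of $\Tr(\Pi_k^\top\Pi_\ell\Pi_{k'}^\top\Pi_{\ell'})$ over $k\ne\ell$ and $k'\ne\ell'$. The terms with $(k',\ell')=(\ell,k)$ sum to $m(m-1)(N-1)$. Those with $(k',\ell')=(k,\ell)$ are distributed as $\chi(\tau^2)$. In every other term some index occurs exactly once, so the term is distributed as $\chi(\tau)$. Apply~\eqref{eq:hoe} to the terms with four distinct indices, and the triangle inequality to the $O(m^3)$ others. This gives
\[
 \|\Tr A^2-m(m-1)(N-1)\|_{L^p}=O(m^{7/2}p^{5/2}).
\]
Both $\rho^2m^{3/2}$ and $\rho^4m^{7/2}$ are $O(\sqrt\nu)$. Markov's inequality with $p=\log^3n$ finishes the proof. \qed

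\subsection{Proof of Lemma~\ref{lem:crude}}

By~\eqref{eq:mehler}, applied in an orthonormal basis of $\one^\perp$, $F(G,\sigma)$ is the likelihood ratio $L_\sigma^\circ$ for correlation $\rho^2$, evaluated at $(G,\dots,G)$. By~\eqref{eq:LR} and Lemma~\ref{lem:par}(a),
\[
 F(G,\sigma)^2\le e^{O(\log^2n)}\exp(\beta_2G^\top AG),\qquad\beta_2=\frac{\rho^2}{(1-\rho^2)(1+(m-1)\rho^2)}\le2\rho^2 .
\]

\paragraph{Removing $G$.}
The right side need not be integrable in $G$, so we split the graphs into blocks. Let $b=\lceil16m^2\rho^2\rceil=O(1)$ and $m'=\lfloor m/b\rfloor$. We have $m'\ge2$ for large $n$, because $b>1$ forces $m>1/(4\rho)$. For $\cS\subset[m]$ of size $m'$, let $A_\cS$ be the analogue of $A$ with indices in $\cS$, and set
\[
 u=\frac{2\beta_2m(m-1)}{bm'(m'-1)}=O(\rho^2),\qquad
 Y_\cS=u\big(G^\top A_\cS G-\Tr A_\cS\big)-2u^2\Tr A_\cS^2 .
\]
Since $\|uA_\cS\|\le1/4$, Lemma~\ref{lem:quad} gives $\E_Ge^{Y_\cS}\le1$. The set $\cG=\{G:\E_\sigma e^{Y_\cS}\le n\}$ does not depend on $\cS$, is permutation invariant, and has measure at least $1-1/n$.

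Let $\overline Y$ be the average of the $Y_\cS$. For $G\in\cG$ we have $\E_\sigma e^{b\overline Y}\le n^b$ by~\eqref{eq:hoe}. Moreover
\[
 2\beta_2G^\top AG\le b\overline Y+2\beta_2\Tr A+2bu^2\max_\cS\Tr A_\cS^2 .
\]
With traces now taken on all of $\R^{\En}$, so that every term is nonnegative, put
\[
 F_2=\sum_{k\ne\ell}\Tr(\Pi_k\Pi_\ell^\top),\qquad
 F_4=\sum_{k,\ell,k',\ell'\text{ distinct}}\Tr(\Pi_k\Pi_\ell^\top\Pi_{k'}\Pi_{\ell'}^\top).
\]
Then $\Tr A\le F_2$. Split $\cS$ into two parts by independent fair coins, and let $B_1,B_2$ be the sums of the $\Pi_k$ over the parts. Then $A_\cS$ is the restriction of $4\E[B_1^\top B_2]$, and
\[
 \|B_1^\top B_2\|_\rF^2=\Tr(B_1B_1^\top B_2B_2^\top)\le m^2N+2mF_2+F_4 .
\]
Thus $2\beta_2G^\top AG\le b\overline Y+O(\log^2n+\rho^2F_2+\rho^4F_4)$. By H\"older's inequality it suffices to show the following: for every constant $\Gamma$ there is $\delta>0$, with $\delta=1$ in (S), such that
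\begin{equation}\label{eq:Fr}
 \E_\sigma\big[\ind{q(\sigma)\le\delta}\exp(\Gamma\rho^rF_r)\big]=O(1),\qquad r\in\{2,4\},\ r\le m.
\end{equation}

Each term of $F_r$ counts the edges fixed by a uniform permutation. Call the $r$-tuple of indices \emph{tied} if that permutation has more than $\eta n$ fixed points, with $\eta$ chosen below. Let $F_r'$ and $F_r''$ be the contributions of the untied and tied tuples. By Cauchy--Schwarz we may treat them separately, with $2\Gamma$ in place of $\Gamma$.

\paragraph{Untied tuples.}
Let $h=(\binom{C_1}2+C_2)\ind{C_1\le\eta n}$. Since $(m\rho)^r=O(m\nu)$, inequality~\eqref{eq:hoe} gives $\E_\sigma\exp(2\Gamma\rho^rF'_r)\le(\E e^{vh})^m$ for some $v=O(\nu)$ that does not depend on $\eta$. Choose a constant $\eta\in(0,1]$ with $v\eta n\le\frac15\log n$. For $3\le d\le\eta n$, monotonicity of $d/\log d$ gives $vd^2\le\frac14d\log d$. The cycle tail bounds and H\"older's inequality now give $\E[he^{vh}]=O(1)$. So $\E e^{vh}=1+O(\nu)$, and its $m$-th power is bounded.

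In (S) we may take $\eta=1$. Then no tuple is tied, and~\eqref{eq:Fr} is proved.

\paragraph{Tied tuples in regime (C).}
Let $x$ be the number of indices that belong to some tied tuple. We can choose $\lceil x/r\rceil$ tied tuples in succession, each containing an index absent from the earlier ones. For a fixed such sequence, each of the associated permutations is uniform given the earlier ones. Since $m<n$, for every $t\ge1$,
\[
 \Pr(x\ge t)\le\big(m^r/\lceil\eta n\rceil!\big)^{\lceil t/r\rceil}\le e^{-\eta tn\log n/8}.
\]
Clearly $\rho^rF_r''\le\rho^rx^rN=O(m\nu N(x/m)^2)$.

If $q(\sigma)\le\delta$, then $F_2\le m^2(\delta N+n)$. The matrix $A'=\sum_{k\ne\ell}\Pi_k\Pi_\ell^\top$ has spectrum in $[-m,m^2-m]$, so $F_4\le\Tr A'^2\le m^2F_2+m^3N$. Hence $\rho^rF_r=O(\delta m\nu N)$ for both values of $r$ and large $n$.

The geometric mean of the two bounds gives $\rho^rF''_r=O(\sqrt\delta\,xn\log n)$ on $\{q(\sigma)\le\delta\}$. For small $\delta$ the tail bound on $x$ dominates, and~\eqref{eq:Fr} follows. \qed

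\subsection{Proof of Lemma~\ref{lem:two}}\label{app:two}

For $m=2$, regime (C) gives $n\rho^2=4\log n-4+o(1)$. Write $\sigma=(\Id,\tau)$. Let $\cS$ be the set of vertices moved by $\tau$, and $j=|\cS|=J(\sigma)<n^{1-\gamma}$. Put $\mu^2=(1+n^{-\gamma/2})n\rho^2$, so that
\begin{equation}\label{eq:mu}
 ne^{-\mu^2/4}\to e .
\end{equation}

\paragraph{Linearization.}
View $X^1,X^2$ as symmetric matrices with zero diagonal, and let $W=\beta X^1X^2$. The difference $R_\sigma-\sum_{i\in\cS}(W_{i\tau(i)}-W_{ii})$ involves only edges inside $\cS$. It is a quadratic form with mean $O(\rho^2j^2)$, Frobenius norm $O(\rho j)$ and operator norm $O(\rho)$. By Lemma~\ref{lem:quad} with $h=2j\log n$, whp it is $o(j)$ for all these $\tau$.

Condition on $X^1$. Whp its entries are $O(\sqrt{\log n})$ and the entries of $(X^1)^2-nI$ are $O(\sqrt{n\log n})$. Then $W$ is Gaussian, and its mean is $\mu^2I+o(1)$ entrywise. Let $\widetilde W$ be $W$ minus its conditional mean, and put
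\[
 a_i=\frac{\widetilde W_{ii}}\mu+\frac\mu2,\qquad w_{iv}=\frac{\widetilde W_{iv}}\mu-\frac\mu2\quad(v\ne i).
\]
Then whp $R_\sigma=\widetilde R_\tau+o(j)$ uniformly, where $\widetilde R_\tau=\mu\sum_{i\in\cS}(w_{i\tau(i)}-a_i)$.

Let $M$ be a matrix supported on the $2j$ positions $(i,i)$ and $(i,\tau(i))$ with $i\in\cS$. The matrix $B=X^1M$ vanishes outside the columns in $\cS$. The conditional variance of $\langle M,W\rangle=\beta\langle B,X^2\rangle$ is
\[
 \beta^2(1-\rho^2)\big(\|B\|_\rF^2+O(\|B_{\cS\times\cS}\|_\rF^2)\big)=n\rho^2\big(1+O(n^{-\gamma}\log n)\big)\|M\|_\rF^2,
\]
because each column of $M$ has at most two nonzero entries. So the covariance of $(a_i,w_{i\tau(i)})_{i\in\cS}$ lies between $(1-2n^{-\gamma/2})I$ and $I$. In particular its density is at most $e^{o(j)}$ times that of independent Gaussians with unit variance and the same means.

\paragraph{Exceptional vertices and pairs.}
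Let $\epsilon=1/10$. Call a vertex $i$ \emph{exceptional} if $a_i<-\epsilon$. Call a pair $(i,v)$ \emph{exceptional} if $w_{iv}>a_i+a_v+\epsilon$. The covariance bound applies to transpositions. So the expected number of exceptional vertices and pairs is at most
\[
 ne^{-(\mu/2+\epsilon)^2/2}+n^2e^{-(3\mu/2+\epsilon)^2/6}=O\big(\sqrt n\,e^{-\epsilon\mu/2}\big),
\]
by~\eqref{eq:mu}. Whp their number is at most $J_0/\log n$.

Let $\cS_0$ be the set of $i\in\cS$ such that $i$ or $(i,\tau(i))$ is exceptional, and let $\mathcal F_\tau$ be the event $|\cS_0|\le j/\log n$. Whp $\mathcal F_\tau$ holds for all $\tau$ with $j>J_0$. This event depends only on $(a_i,w_{i\tau(i)})_{i\in\cS}$.

\paragraph{A fractional moment.}
Let $t=2\sqrt{2/\pi}$ and $u=\frac12+t/\mu$. Let $\E_0$ denote expectation when the $a_i$ and $w_{i\tau(i)}$ are independent standard Gaussians. Write $y_i=a_i+a_{\tau(i)}$, so that $\sum_{i\in\cS}a_i=\frac12\sum_{i\in\cS}y_i$. The density bound and a change of means give
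\begin{equation}\label{eq:frac}
 \E\big[e^{u\widetilde R_\tau}\one_{\mathcal F_\tau}\mid X^1\big]\le e^{-j\mu^2/4+o(j)}\,
 \E_0\Big[\one_{\mathcal F_\tau}\prod_{i\in\cS}e^{t(w_{i\tau(i)}-y_i/2)}\Big].
\end{equation}
Log-concavity of $\Phi$ gives $\Phi(x)\le\frac12e^{tx/2}$. Hence for every real $y$ and $w\sim\cN(0,1)$,
\[
 \E\big[e^{t(w-y/2)}\ind{w\le y+\epsilon}\big]=e^{t^2/2-ty/2}\,\Phi(y+\epsilon-t)\le\tfrac12e^{t\epsilon/2}.
\]

There are $e^{o(j)}$ possible sets $\cS_0$ on $\mathcal F_\tau$. Fix one and integrate over the $w$'s. Each $i\notin\cS_0$ gives at most $\frac12e^{t\epsilon/2}\ind{a_i\ge-\epsilon}$, and each $i\in\cS_0$ gives at most $e^{t^2/2-ty_i/2}$. Now integrate over the $a$'s. At most $2|\cS_0|$ of them give a bounded factor, and all others give $\Phi(\epsilon)$. Since $\frac12e^{t\epsilon/2}\Phi(\epsilon)<0.3$, the expectation $\E_0$ in~\eqref{eq:frac} is at most $0.3^je^{o(j)}$.

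There are at most $n^j$ choices of $\tau$, and $0.3e<1$. By~\eqref{eq:mu},
\[
 \E\Big[\Big(\sum_{J_0<|\tau|<n^{1-\gamma}}e^{\widetilde R_\tau+o(|\tau|)}\one_{\mathcal F_\tau}\Big)^u\ \Big|\ X^1\Big]\le\sum_{j>J_0}(0.3e+o(1))^j=o(1).
\]
Markov's inequality completes the proof. \qed

\section{Recovery of the alignment}\label{app:rec}

We prove Theorem~\ref{thm:rec}. By~\eqref{eq:channel}, $p^*$ is nondecreasing in $\rho$.

\paragraph{Part (a).}
By monotonicity, continuity of $z$ in $\rho$, and Lemma~\ref{lem:par}(b), it suffices to treat regime (C). The posterior probability of $\sigma$ is $e^{-H}L^\circ_\sigma/L^\circ$. Let $\cB=\{L^\circ\le n\}$, and fix any sufficiently small $\delta>0$. By Proposition~\ref{prop:far}, $L^\circ-M_{\pi^*}$ is bounded in probability under $\P$. So~\eqref{eq:M} shows that $\P(\cB)\to\Phi(-z_0)$ and $\P(\cB,\ M_{\pi^*}>1/n)\to0$.

On $\cB^c$, whp the posterior mass of $\{\sigma:q(\pi^*,\sigma)\le\delta\}$ is $o(1)$. Relabel so that $\pi^*=\Id$. By Proposition~\ref{prop:near}, a posterior sample then has $J\le J_0$ whp. As $1-q(\sigma)\le2J(\sigma)/(mn)$, we get $p^*\ge\Phi(z_0)-o(1)$.

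On $\cB$, whp the posterior mass $M_{\pi^*}/L^\circ$ of $\{\sigma:q(\pi^*,\sigma)>\delta\}$ is $o(1)$, because $\P(L^\circ\le n^{-1/2})\le n^{-1/2}$. Since $\delta$ is arbitrary, a posterior sample $\sigma$ satisfies $\E[\one_\cB\,q(\sigma,\pi^*)]\to0$. The overlap has the form $q(\pi,\sigma)=\langle x_\pi,x_\sigma\rangle$ for unit vectors $x_\pi$. With $\bar x=\E[x_{\pi^*}\mid X]$, we have shown that $\E[\one_\cB\|\bar x\|^2]\to0$. Any estimator then has $\E[\one_\cB\,q(\hat\pi,\pi^*)]\le\E[\one_\cB\|\bar x\|]\to0$. Hence $p^*\le\P(\cB^c)+o(1)=\Phi(z_0)+o(1)$.

\paragraph{Part (b).}
We may take $\rho=(1\pm\eps)\rho_c$. If $m=O(n/\log n)$, convexity gives $\pm(D-H)\ge\eps H$, while $V=O(H)$. So $z\to\pm\infty$ and (a) applies. It remains to treat $m\gg n/\log n$, where $\rho_c\sim4\log n/n$. We use reductions in the spirit of~\cite{EG}.

Suppose $\rho=(1+\eps)\rho_c$. Let $m'=\lceil cn/\log n\rceil$, with $c$ so large that the critical correlation for $m'$ graphs is at most $(1+\eps/2)\rho_c$. This is possible because $\varphi(x)\sim x$ as $x\to\infty$. By (a), which holds for every $q_0$, some estimator on $m'$ graphs has expected overlap $1-o(1)$. For each $k$, apply it to $m'$ graphs that include $X^1$ and $X^k$, listed in random order. By symmetry, the resulting correspondence between $X^1$ and $X^k$ has expected error fraction $o(1)$, uniformly in $k$. These correspondences define an alignment with expected overlap $1-o(1)$.

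Suppose $\rho=(1-\eps)\rho_c$. Represent $\pi^*$ by independent uniform permutations and reveal $G$. The $\pi_k^*$ are then independent under the posterior, and each $(G,X^k)$ is a two-graph instance with correlation $\sqrt\rho$. This is below the two-graph threshold by a constant factor. Let $B_k$ be the posterior mean of the permutation matrix of $\pi^*_k$. Part (a) with $m=2$, applied to a posterior sample, gives $\E\|B_k\|_\rF^2=o(n)$. The posterior mean of the matrix of $\pi^*_\ell(\pi_k^*)^{-1}$ is $B_\ell B_k^\top$, whose Frobenius norm is at most $\|B_k\|_\rF$. So every estimator has expected overlap at most $\E\|B_1\|_\rF/\sqrt n=o(1)$. \qed

\begin{thebibliography}{WXY23}

\bibitem[AH25]{AH} T.~Ameen and B.~Hajek. Sharp detection threshold for correlation among multiple unlabeled Gaussian networks. arXiv:2504.16279.

\bibitem[AH26]{AH26} T.~Ameen and B.~Hajek. Converse bounds for multiple graph alignment and correlation detection based on last matching. arXiv:2608.14450.

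\bibitem[BKL02]{BKL} A.~Bovier, I.~Kurkova, and M.~L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.}, 30(2), 2002.

\bibitem[DWXY21]{DWXY} J.~Ding, Y.~Wu, J.~Xu, and D.~Yang. The planted matching problem: Sharp threshold and infinite-order phase transition. arXiv:2103.09383.

\bibitem[EG25]{EG} B.~Even and L.~Ganassali. Statistical-computational gap in multiple Gaussian graph alignment. arXiv:2512.00610.

\bibitem[Gan22]{Gan22} L.~Ganassali. Sharp threshold for alignment of graph databases with Gaussian weights. In \emph{Mathematical and Scientific Machine Learning}, PMLR 145:314--335, 2022.

\bibitem[Hoe63]{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[LM00]{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28(5):1302--1338, 2000.

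\bibitem[NPW26]{NPW} I.~Narang, W.~Perkins, and T.~L.~H. Wee. Optimal detection of planted stars via a random energy model. arXiv:2602.15585.

\bibitem[PPV10]{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u. Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory}, 56(5):2307--2359, 2010.

\bibitem[SSZ20]{SSZ} G.~Semerjian, G.~Sicuro, and L.~Zdeborov\'a. Recovery thresholds in the sparse planted matching problem. arXiv:2005.11274.

\bibitem[Tro12]{Tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem[VM25]{VM} L.~Vassaux and L.~Massouli\'e. The feasibility of multi-graph alignment: a Bayesian approach. arXiv:2502.17142.

\bibitem[WH26]{WH} R.~Wang and J.~Hu. Matching Gaussian databases with unknown geometry: from database alignment to graph alignment. arXiv:2612.35029.

\bibitem[WXY22]{WXY22} Y.~Wu, J.~Xu, and S.~H. Yu. Settling the sharp reconstruction thresholds of random graph matching. \emph{IEEE Trans. Inform. Theory}, 68(8), 2022.

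\bibitem[WXY23]{WXY23} Y.~Wu, J.~Xu, and S.~H. Yu. Testing correlation of unlabeled random graphs. \emph{Ann. Appl. Probab.}, 33(4):2519--2558, 2023.

\end{thebibliography}

\end{document}
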